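\documentclass{amsproc}

\usepackage{amssymb, amsmath}
\usepackage[cmtip,all]{xy}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\lra}{\longrightarrow}
\newcommand{\co}{\colon}
\newcommand{\smin}{\smallsetminus}
\newcommand{\id}{\textup{id}}
\newcommand{\map}{\textup{map}}
\newcommand{\Fun}{\textup{Fun}}
\newcommand{\homeo}{\textup{homeo}}
\newcommand{\haut}{\textup{haut}}
\newcommand{\emb}{\textup{emb}}
\newcommand{\config}{\mathsf{con}}
\newcommand{\fin}{\mathsf{Fin}}
\newcommand{\finplus}{{\fin_*}}
\newcommand{\uli}{\underline}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

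\title{Configuration categories and boundaries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R19, 55P65}

\begin{abstract} Weiss proved that, for certain compact smooth manifolds $M$, the homotopical action of the
homeomorphism group of the interior on $(M,\partial M)$ extends to the derived automorphisms of the configuration category of the
interior. He also proved this relative to a part of the boundary. We obtain both statements from one handle induction,
which involves no connectivity estimates. The hypothesis we need is that $M$ has dimension at least $3$ and is $2$-connected
relative to the free part of its boundary.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{configuration category} $\config(W)$ of a manifold $W$ has for its objects the finite ordered sets of particles
in the interior of $W$. A morphism is a motion in which particles may merge or be absorbed by $\partial W$, and at the end of which
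new particles may appear. Keeping track of labels gives a functor to the category $\finplus$ of finite based sets.

Let $M$ be a compact smooth $m$-manifold with corners whose boundary is the union of two faces $\partial_0M$ and $\partial_1M$,
meeting in their common boundary. Put $W=M\smin\partial_1M$, so that $\partial W$ is the interior of $\partial_0M$.
Fix a closed collar of $\partial_0M$ which meets $W$ in $\partial W\times[0,1]$, and let $U=\partial W\times[0,1)$.
A \emph{ray} in $W$ is a proper map $w\co(0,1]\to W$. Rays form a space $\partial^hW$, topologized as a space of paths in the
one-point compactification $M/\partial_1M$. The lines of a collar of $\partial_1M$ give a weak equivalence
$\partial_1M\to\partial^hW$. Evaluating rays at $1$ we get a square
\[
\xymatrix@R=14pt{ \partial^h\partial W \ar[r] \ar[d] & \partial W \ar[d] \\ \partial^hW \ar[r] & W }
\]
which we call $\square_M$. It is a homotopical model for the triad $(M;\partial_0M,\partial_1M)$.
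The group $\homeo(W;\partial W)$ acts on $\square_M$ fixing the top row. As in \cite[\S5.3]{Weiss}, we take this group to consist
of the homeomorphisms which are the identity on $U$. Then it also acts on $\config(W)$ fixing $\config(U)$.

\smallskip
Theorem~\ref{thm-main}. \emph{If $m\ge3$ and the inclusion $\partial_1M\to M$ is $2$-connected, then the action of
$\homeo(W;\partial W)$ on $\square_M$ relative to the top row extends to an $A_\infty$ action of
$\haut_{N\finplus}(\config(W);\config(U))$, again relative to the top row.}

\smallskip
This contains the main results of Weiss \cite[Thms.~4.2.1 and~5.3.1]{Weiss}. In the first of these, $\partial_0M$ is empty and
$M$ is a disk bundle of fiber dimension $c\ge3$ over a closed manifold, so $\partial M\to M$ has homotopy fiber $S^{c-1}$.
In the second, $M$ is a smooth thickening of a neat submanifold $L$ of codimension $c\ge3$. Then
$\partial_1M\to M\smin L$ is a homotopy equivalence, which is all we need to know about thickenings, and $M\smin L\to M$ is
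$(c-1)$-connected by general position. The same proof gives a version for configurations of bounded cardinality,
theorem~\ref{thm-trunc}. Its bound differs by one from that printed in \cite{Weiss}, for a reason given in remark~\ref{rem-index}.

\medskip
The proof in \cite{Weiss} rests on a theorem of Tillmann and Weiss \cite{TW} which expresses $\partial_1M$ as a homotopy limit of
complements of configurations. That theorem is proved by applying the convergence theorem of manifold calculus on $L$, comparing
discrete and topological posets of Riemannian balls, and passing from $L$ to $M$ with a tube lemma. The result must then be
translated into the language of configuration categories. The relative case needs in addition a homotopy limit over a twisted arrow
category, and a locality theorem for it which occupies \cite[\S4.2]{TW} and the appendix of \cite{Weiss}.
Tillmann \cite{Till} extended the absolute case to neighborhoods of simplicial complexes, using a manifold calculus for
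complexes. Krannich and Kupers \cite[Thm.~4.2, Rem.~4.3]{KK2} prove a counterpart of Weiss' theorem with better naturality
properties, and note that their approach recovers the main results of \cite{TW}. They work with the operadic embedding calculus
for bordism categories developed in \cite{KK1}.

None of these results is used here. Two changes account for the shortness of the proof.
\begin{itemize}
\item[-] We apply Goodwillie's $j$-excisive approximation of the identity functor to the complements \emph{before} taking their
limit. Both sides of the comparison then satisfy exact excision, so cutting handles shows that they agree, for every $M$. No spine $L$
is needed, and we never leave the particle model. The hypothesis enters only when $j$ tends to infinity.
\item[-] In place of the twisted arrow category we use the space of natural ways to add a particle and then send it into
$\partial W$. The same handle induction shows that this space depends only on $\config(U)$.
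\end{itemize}
Several ideas are borrowed. The plan of recovering the boundary from complements, and of fixing the top row by an auxiliary space which is
local near $\partial_0M$, is that of \cite{TW} and \cite{Weiss}. Our $E_1$ is the shift construction of \cite[\S3.1]{Weiss}, and the
category of configurations avoiding a ray comes from \cite[\S4.2]{Weiss}. Cutting along parallel cocores is the basic device of
\cite{WeissEmb} and \cite{GW}. That an excisive functor of the complement is polynomial in the sense of manifold calculus
is remarked in \cite[Rem.~1.3.2]{TW}.

\section{Configuration categories and excision}
\subsection{Conventions}
In this section and the next, $W$ is any $m$-manifold, possibly with boundary, and $W^\circ=W\smin\partial W$. Write
$\uli k=\{1,\dots,k\}$, and $[k]=\{0,\dots,k\}$ with base point $0$. We use the particle model of $\config(W)$
\cite[\S2.1]{Weiss}. This is a topological category with object space $\coprod_k\emb(\uli k,W^\circ)$. A morphism from
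$S\co\uli k\to W^\circ$ to $T\co\uli\ell\to W^\circ$ consists of a based map $v\co[k]\to[\ell]$ and a Moore path in $W^k$
starting at $S$. Particle $i$ must end at $T(v(i))$ if $v(i)\ne0$, and in $\partial W$ if $v(i)=0$. Particles which meet in $W^\circ$
stay together, and particles which reach $\partial W$ stay in $\partial W$. Composition is concatenation, with previously absorbed
particles at rest. (One could ask that coincidences in $\partial W$ persist too. The proofs of lemmas~\ref{lem-local}
and~\ref{lem-terminal} work with either convention, and so the morphism spaces have the same weak homotopy type.)

The target map is a fiber bundle, by isotopy extension for finite sets. The nerve of $\config(W)$ is a fiberwise complete Segal
space over $N\finplus$. For such objects, derived mapping spaces over $N\finplus$ agree with the spaces of functors over $\finplus$
between the associated $\infty$-categories \cite[\S2.2, App.~B]{BW}. We therefore work with $\infty$-categories \cite{Lurie}, and all
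limits and colimits are homotopical. The passage from simplicial spaces to $\infty$-categories preserves colimits and finite products
\cite{Rezk}. A space is regarded as a topological category with only identity morphisms, and $\Delta^n$ is the poset $0<\dots<n$.

Three properties are immediate from the definition.
\begin{itemize}
\item[(C1)] The empty configuration is an initial object.
\item[(C2)] A morphism for which $v$ is bijective is a path of configurations, hence an equivalence.
\item[(C3)] Sorting the particles gives $\config(W\sqcup W')\simeq\config(W)\times\config(W')$.
\end{itemize}
Let $\config(W;j)$ be the full subcategory of configurations with at most $j$ particles.

\subsection{Open subsets}
Recall that a functor $X\to Y$ is a \emph{right fibration} if it induces an equivalence of slice categories over each object of $X$.
The following is one of the basic facts about configuration categories \cite[\S3.1, \S6]{BW}. For completeness, the appendix
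gives a direct proof.

\begin{lem}\label{lem-local} Let $V\subset W$ be open and contain $\partial W$. For a configuration $T$ in $V$, the space of
morphisms with target $T$ in $\config(V)$ includes by a weak equivalence into the corresponding space for $\config(W)$.
Thus $\config(V)\to\config(W)$ is a right fibration.
\end{lem}

Call an open subset of $W$ \emph{standard} if it is the disjoint union of an open collar of $\partial W$ and finitely
many open $m$-disks.

\begin{lem}\label{lem-terminal} If $V$ is standard, the centers of its disks form a terminal object $T$ of $\config(V)$.
An inclusion of one open collar in another induces an equivalence of configuration categories.
\end{lem}

\proof Any tuple of points of $V$ can be moved linearly into $T\cup\partial W$, along radii and collar lines. Given a morphism with
target $T$ and duration $a$, follow it up to time $sa$ and then perform the linear motion in time $1-s$. As $s$ goes from $1$ to $0$
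this contracts the space of morphisms to $T$ with given source, continuously in the source. So $T$ is terminal.
An inclusion of collars induces a right fibration which preserves terminal objects, and that is an equivalence. \qed

\begin{lem}\label{lem-descent} Let $A_0,\dots,A_j$ be disjoint closed subsets of a manifold $V$ which do not meet $\partial V$.
For $I\subset\{0,\dots,j\}$ put $V_I=V\smin\bigcup_{i\in I}A_i$. Then $\config(V;j)$ is the colimit of the categories
$\config(V_I;j)$ for $I\ne\emptyset$.
\end{lem}

\proof We check this in each degree of the nerves. A configuration of at most $j$ particles misses some $A_i$. So in degree $0$
we have the diagram of intersections of a finite open cover, whose homotopy colimit is the space being covered.
By lemma~\ref{lem-local} and the Segal condition, the diagram in degree $r$ arises from that in degree $0$ by homotopy base change along
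the ultimate target map $\config(V;j)_r\to\config(V;j)_0$. Base change preserves homotopy colimits of spaces. \qed

\subsection{The Taylor tower of the identity}
Goodwillie \cite[\S1]{G3} constructs a tower of functors $P_j$ from unbased spaces to unbased spaces, with $P_j(*)\simeq*$
and compatible natural maps $F\to P_jF$. It has the following properties; the estimate comes from the higher
Blakers-Massey theorem \cite[Thm.~2.3]{G2}.
\begin{itemize}
\item[(G1)] $P_j$ takes strongly cocartesian $(j+1)$-cubes to cartesian cubes.
\item[(G2)] If $F$ is $(c-2)$-connected, $c\ge3$, then $F\to P_jF$ is $(1+(j+1)(c-2))$-connected. In particular
$F\simeq\lim_jP_jF$ for simply connected $F$.
\end{itemize}
We always apply $P_j$ \emph{fiberwise} to spaces over a base $B$, viewed as functors from $B$ to spaces. Then (G1) still holds, and
the conclusions of (G2) hold for $F$ whenever $F\to B$ is $(c-1)$-connected. Put $P_\infty=\id$.

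\section{An extra particle}
\subsection{Adding a particle and removing it again}
\begin{defn} Let $X$ be an $\infty$-category over $\finplus$. The subcategory $E_2X$ of $\Fun(\Delta^2,X)$ has as objects the
diagrams $S\to S'\to S''$ whose image in $\finplus$ is isomorphic, for some $k$, to
\[ [k]\lra[k+1]\lra[k]. \]
Here the first map is the inclusion and the second is the retraction taking $k+1$ to $0$. We call $k+1$ the \emph{extra particle}.
The morphisms of $E_2X$ are the natural transformations which take extra particle to extra particle. Define
$E_1X\subset\Fun(\Delta^1,X)$ in the same way, omitting $S''$. Let $p_n\co E_nX\to X$ be the functor which picks out $S$.
\end{defn}

There is a forgetful functor $E_2X\to E_1X$ over $X$. If $X$ and $X'$ are configuration categories, then
\begin{equation}\label{eqn-leibniz} E_n(X\times X')~\simeq~(E_nX\times X')\sqcup(X\times E_nX') \end{equation}
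over $X\times X'$. Indeed the extra particle belongs to one factor, and by (C2) the diagram in the other factor consists of equivalences.

\begin{lem}\label{lem-shift} Let $X=\config(W)$.
\begin{itemize}
\item[(i)] The functor $p_1$ is a right fibration. The map $x\mapsto(S\to S\sqcup x)$, using morphisms of duration zero, is
an equivalence from $W^\circ\smin S$ to the fiber over $S$.
\item[(ii)] The functor $p_2$ is conservative. For open $V\supset\partial W$, its pullback to $\config(V)$ is $E_2\config(V)$.
\end{itemize}
\end{lem}

\proof (i) The space of morphisms over the inclusion $[k]\to[k+1]$ deformation retracts to those of duration zero, by discarding initial
segments. These form the space $\emb(\uli{k+1},W^\circ)$, on which the source map is a bundle with fibers $W^\circ\smin S$.
This identifies the fibers.

It remains to compare slices over an object $T\to T\sqcup x$. Choose a standard open set $V\sqcup D$ with centers $T\sqcup x$,
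where $D$ is the disk about $x$. By lemma~\ref{lem-local} the functor $\config(V\sqcup D)\to X$ is a right fibration. It remains one
after applying $\Fun(\Delta^1,-)$, and so, by base change, after applying $E_1$. We may therefore assume $W=V\sqcup D$.
By~(\ref{eqn-leibniz}) the functor on slices is then the product of the identity of $\config(V)_{/T}$ with
\[ (E_1\config(D))_{/(\emptyset\to x)}\lra\config(D)_{/\emptyset}\,. \]
Since $D$ has no boundary, only the empty configuration maps to $\emptyset$. So by (C2) both sides are slices of $\infty$-groupoids,
and are contractible.

(ii) Conservativity follows from (C2). By lemma~\ref{lem-local}, $E_2\config(V)$ is the pullback of $\config(V)\to X$ along the
functor $E_2X\to X$ which picks out $S''$. That functor is equivalent to $p_2$, because $S\to S''$ is an equivalence by (C2). \qed

\medskip
Now fix $j\in\{0,1,\dots,\infty\}$ and abbreviate $C(V)=\config(V;j)$ and $C^+(V)=\config(V;j+1)$. Then $E_nC^+(V)$ is the part of
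$E_n\config(V)$ lying over $C(V)$. For open sets $V\subset V'\subset W$ define
\[ \Gamma_n(V,V')=\map_{/C(V')}\big(C(V),E_nC^+(V')\big). \]
This is a union of components of the space of functors $C(V)\times\Delta^n\to C^+(V')$ extending the inclusion of $C(V)\times0$.

Let $\Psi$ be the contravariant functor on $C(W)$ classified by $p_1$, so that $\Psi(S)\simeq W^\circ\smin S$ and
$\Gamma_1(V,W)=\lim_{S\in C(V)}\Psi(S)$. By (C1), $\Psi$ takes values in spaces over $\Psi(\emptyset)\simeq W^\circ$.
Applying $P_j$ fiberwise over this base, put
\[ \Lambda(V)=\lim_{S\in C(V)}P_j\Psi(S). \]
As $C(V)$ is weakly contractible, these limits are the same in spaces and in spaces over $W^\circ$.
There are canonical maps $\Gamma_1(V,W)\to P_j\Gamma_1(V,W)\to\Lambda(V)$.

If $V\supset\partial W$, every point $x\in W\smin V$ gives a natural way $S\to S\sqcup x$ of adding a particle to configurations in $V$.
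So we have maps, natural in $V$,
\[ \eta_V\co W\smin V\lra\Gamma_1(V,W),\qquad \beta_V\co P_j(W\smin V)\lra\Lambda(V), \]
where $\beta_V$ is $P_j(\eta_V)$ followed by the canonical map.

\subsection{Cutting handles}
Call an open set $V\subset W$ \emph{tame} if it is the topological interior of a closed subset $K\subset W$ which is obtained from
a closed collar of $\partial W$ by successively attaching finitely many handles away from $\partial W$. There is no restriction on the indices.

\begin{prop}\label{prop-key} Let $V\subset W$ be tame.
\begin{itemize}
\item[(i)] For $j<\infty$ the map $\beta_V$ is an equivalence. The same holds for $j=\infty$ if $m\ge3$ and
$W\smin V\to W$ is $2$-connected.
\item[(ii)] For all $j\le\infty$ and every open collar $U'\subset V$ of $\partial W$, the restriction
$\Gamma_2(V,W)\to\Gamma_2(U',W)$ is an equivalence.
\end{itemize}
\end{prop}

\proof Any two open collars contain a third, so by lemma~\ref{lem-terminal} it suffices to prove (ii) for one $U'$.
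Suppose first that $j<\infty$. Let $n_q$ be the number of $q$-handles of $K$. We use induction on $(n_m,\dots,n_0)$ in the lexicographic order.

\smallskip
\emph{Beginning.} Suppose that there are at most $j$ handles, all of index $0$. Then $V=U'\sqcup D$ is standard, with collar $U'$,
and $C(V)$ has a terminal object $T$. The map $\beta_V$ is $P_j$ of the inclusion $W\smin V\to W^\circ\smin T$, and that inclusion is
a homotopy equivalence. This proves (i).

No particle in $D$ can reach the boundary, so $E_2\config(D)$ is empty. By lemma~\ref{lem-shift}(ii) and~(\ref{eqn-leibniz}),
$\Gamma_2(V,W)$ is therefore the space of lifts of the projection $\rho\co C(V)\to C(U')$ along $p_2\co E_2C^+(U')\to C(U')$, while
$\Gamma_2(U',W)$ is the space of sections of $p_2$. By (C1) and (C3), $\rho$ is right adjoint to the fully faithful inclusion
$C(U')\to C(V)$. Hence functors out of $C(U')$ are the same as functors out of $C(V)$ which invert all morphisms inverted by $\rho$
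\cite[5.2.7.12]{Lurie}. Every lift of $\rho$ has this property because $p_2$ is conservative. So composition with $\rho$ is an
equivalence from sections to lifts. Restriction is left inverse to it, which proves (ii).

\smallskip
\emph{Induction step.} In all other cases we choose disjoint closed subsets $A_0,\dots,A_j$ of $V$ as follows.
If all handles have index $0$, take the interiors of $j+1$ of them. If not, attach the $0$-handles first, so that the last
handle $D^q\times D^{m-q}$ has $q\ge1$. Choose disjoint round closed balls $B_0,\dots,B_j$ in the interior of $D^q$ and put
\[ A_i=B_i\times\textup{int}\,D^{m-q}. \]
For $I\ne\emptyset$ the set $V_I=V\smin\bigcup_{i\in I}A_i$ is tame and precedes $V$ in the induction. This is clear in the first case.
In the second, $D^q\smin\bigcup_{i\in I}\textup{int}\,B_i$ is a collar on $\partial D^q$ with $|I|-1$ handles of index $q-1$, so one
$q$-handle of $K$ has been traded for $|I|-1$ handles of index $q-1$.

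The space $W\smin V_I$ is obtained from $W\smin V$ by attaching, independently for each $i\in I$, a copy of $D^m$ along $S^{m-1}$ (first case)
or of $B_i\times D^{m-q}$ along $B_i\times S^{m-q-1}$ (second case). So the cube $I\mapsto W\smin V_I$ is strongly cocartesian.
Choose $U'$ inside $V_{\{0,\dots,j\}}$ and consider the maps of cubes
\[ P_j(W\smin V_I)\lra\Lambda(V_I),\qquad\Gamma_2(V_I,W)\lra\Gamma_2(U',W). \]
All four cubes are cartesian: the first by (G1), the last because it is constant, and the other two by lemma~\ref{lem-descent},
because they consist of spaces of functors over $C(W)$ from $C(V_I)$ to a fixed category. By induction the two maps are equivalences
for $I\ne\emptyset$. Hence they are equivalences for $I=\emptyset$.

\smallskip
\emph{The case $j=\infty$.} The category $\config(V)$ is the union of the $\config(V;k)$, so (ii) follows by passing to the limit.
Under the hypotheses of (i), the spaces $\Psi(S)$ and $W\smin V$ map to $W^\circ$ by $2$-connected maps. Using (G2), cofinality of the
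diagonal, the finite case, and (G2) again, we get equivalences of spaces under $W\smin V$,
\[ \lim_{\config(V)}\Psi~\simeq~\lim_{k,\ell}\lim_{\config(V;k)}P_\ell\Psi~\simeq~\lim_k\lim_{\config(V;k)}P_k\Psi
~\simeq~\lim_kP_k(W\smin V)~\simeq~W\smin V. \]
This proves (i). \qed

\section{Rays and homotopy automorphisms}
We return to $M$, $W$ and $U$ as in the introduction, and keep $j\le\infty$ fixed. Put
\[ H=\homeo(W;\partial W),\qquad G=\haut_{N\finplus}(C^+(W);C^+(U)). \]
Thus $BG$ is the component of $C^+(W)$ in the space of $\infty$-categories under $C^+(U)$ and over $\finplus$.
If $\partial_0M=\emptyset$, then $C^+(U)$ is contractible and maps to the initial object, and the reference functor lands in
the subcategory $\fin$ of unbased maps. In that case $G=\haut_{N\fin}(C^+(W))$, and everything said about $\Gamma_2$ can be ignored.

\subsection{The particle at the tip of a ray}\label{subsec-rays}
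Let $R\subset\partial^hW$ consist of the rays which avoid $\partial W$. Let $\iota\co W\to W^\circ$ compress $\partial W\times[0,1]$
linearly onto $\partial W\times[\frac12,1]$ and be the identity elsewhere. It induces an $H$-equivariant equivalence from the bottom row of
$\square_M$ to the arrow $R\to W^\circ$. So we may replace $\square_M$ by the map of arrows
\[ \iota\co\be\lra\br,\qquad\be=(\partial^h\partial W\to\partial W),\quad\br=(R\to W^\circ). \]

\emph{Adding the particle.} Let $Y\subset C(W)\times R$ be the topological subcategory of those objects and morphisms whose
particles never touch the ray. The inclusion is a weak equivalence in each degree of the nerve. Indeed, in a compact family of
simplices all particles stay in a compact subset of $W$, and replacing each ray $w$ by $t\mapsto w(st)$ moves all the rays off that
subset once $s$ is small. This deformation preserves $Y$. The morphisms $S\to S\sqcup w(1)$ of duration zero
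define a functor $Y\times\Delta^1\to C^+(W)$, and hence a map
\[ \alpha_1\co R\lra\Gamma_1(W,W). \]

\emph{Removing it.} Let $Y'\subset C(W)\times\partial^h\partial W$ be the subcategory where the particles never touch
$\textup{im}(w)\times[0,\frac12]$. This inclusion is a degreewise weak equivalence for the same reason. We want to add a particle at
$(w(1),\frac12)$ and let it descend to $(w(1),0)$. The descent takes time, so we record its schedule.
Let $Z$ be the category $Y'\times\Delta^2$, modified so that each morphism over $1\to2$, say of duration $a$, is equipped with a
continuous nonincreasing function $h\co[0,a]\to[0,\frac12]$ with $h(0)=\frac12$ and $h(a)=0$. Composition prolongs $h$ by constants,
or discards it if the composite lies over $0\to2$. The forgetful functor $Z\to Y'\times\Delta^2$ is a degreewise weak equivalence,
since pauses can be inserted to make $a$ positive and the functions $h$ then form a nonempty convex set. Define $Z\to C^+(W)$ by
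\[ (S,w,0)\mapsto S,\qquad(S,w,1)\mapsto S\sqcup(w(1),\tfrac12),\qquad(S,w,2)\mapsto S. \]
On morphisms, the old particles move as prescribed. The extra particle rests over $1\to1$ and follows $t\mapsto(w(1),h(t))$ over
$1\to2$. This gives a map
\[ \alpha_2\co\partial^h\partial W\lra\Gamma_2(W,W). \]

These functors are strictly $H$-equivariant, and they are strictly compatible in three ways.
\begin{itemize}
\item[(a)] Over $\Delta^1\subset\Delta^2$, the second construction for $w$ is the first construction for $\iota w$.
\item[(b)] On configurations in $U$, the second construction lands in $C^+(U)$, and $H$ acts trivially on all categories involved.
\item[(c)] On the empty configuration, both constructions depend only on the point $w(1)$, and they make sense for every point of
$W^\circ$, respectively $\partial W$.
\end{itemize}

\begin{lem}\label{lem-rays}
\emph{(i)} The composite $R\to\Gamma_1(W,W)\to\Lambda(W)$ is equivalent, over $W^\circ\simeq M$, to the canonical map
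$\partial_1M\to P_j(\partial_1M)$. For $j=\infty$ we assume here that $m\ge3$ and that $\partial_1M\to M$ is $2$-connected.

\emph{(ii)} The restriction $\Gamma_2(W,W)\to\Gamma_2(U,W)$ is an equivalence.
\end{lem}

\proof No equivariance is claimed, so we are free to make choices. Take a collar $\partial_1M\times[0,1]$ of $\partial_1M$ which meets
$\partial_0M$ in $\partial\partial_1M\times[0,1]$, and a continuous function $\mu\co\partial_1M\to[0,\frac12]$ which vanishes exactly on
$\partial\partial_1M$. Put
\[ V=W\smin\{(z,t)\mid 0<t\le\mu(z)\}. \]
The isotopy $(z,t)\mapsto(z,t+s\mu(z)(1-t))$, $s\in[0,1]$, fixes $\partial_0M$ and shrinks $W$ onto $V$. So
$C(V)\to C(W)$ is an equivalence. It also shrinks $M\smin\partial\partial_1M$ onto the closure of $V$ in $W$. A handle decomposition
of $M$, as a cobordism relative boundary from $\partial_0M$ to $\partial_1M$, therefore shows that $V$ is tame.

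Let $Q$ be the interior of $\partial_1M$. The rays $t\mapsto(z,t\mu(z))$ for $z\in Q$ are shortened collar lines, so they give
an equivalence $Q\to R$. Their tips give an equivalence $Q\to W\smin V$. As these rays avoid $V$, the functor $C(V)\times Q\to C(W)\times R$
lands in $Y$, and we get a commutative diagram
\[
\xymatrix@R=16pt{
Q \ar[r]^-\simeq \ar[dr]_-\simeq & R \ar[r]^-{\alpha_1} & \Gamma_1(W,W) \ar[d]^-\simeq \ar[r] & \Lambda(W) \ar[d]^-\simeq \\
& W\smin V \ar[r]^-{\eta_V} & \Gamma_1(V,W) \ar[r] & \Lambda(V).
}
\]
Now (i) follows from proposition~\ref{prop-key}(i). For (ii) choose an open collar $U'\subset U\cap V$ and apply
proposition~\ref{prop-key}(ii), noting that $C(U')\simeq C(U)$ by lemma~\ref{lem-terminal}. \qed

\subsection{The main result}
\begin{thm}\label{thm-main} Suppose that $m\ge3$ and that $\partial_1M\to M$ is $2$-connected. Then the action map
$B\homeo(W;\partial W)\to B\haut(\square_M\,;\textup{top row})$ is homotopic to a composite
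\[ B\homeo(W;\partial W)\lra B\haut_{N\finplus}(\config(W);\config(U))\lra B\haut(\square_M\,;\textup{top row}) \]
in which the first map is given by the action on the configuration category.
\end{thm}

\proof For the moment let $j$ be arbitrary. Write $\bG_n(V,V')$ for the restriction arrow $\Gamma_n(V,V')\to\Gamma_n(\emptyset,V')$,
and $\bL$ for $\Lambda(W)\to\Lambda(\emptyset)$. By (a), (b) and (c) of section~\ref{subsec-rays} we have a commutative diagram of
arrows with $H$-action,
\[
\xymatrix@C=16pt@R=18pt{
& \be \ar[dl] \ar[d] \ar[dr]^-{\alpha_2} \ar[rr]^-\iota && \br \ar[d]^-{\alpha_1} \\
\bG_2(U,U) \ar[r]_-\simeq & \bG_2(U,W) & \bG_2(W,W) \ar[l]^-\simeq \ar[r] & \bG_1(W,W) \ar[r] & \bL
}
\]
in which $H$ acts trivially on the map $\be\to\bG_2(U,U)$. The two marked maps are equivalences by lemma~\ref{lem-shift}(ii) and
lemma~\ref{lem-rays}(ii), respectively.

The lower row is constructed functorially from $C^+(W)$ as an $\infty$-category under $C^+(U)$ and over $\finplus$.
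(The subcategories $C(W)$, $C(U)$ and $C(\emptyset)$ are defined by cardinality, and $P_j$ is applied over $\Psi(\emptyset)$.)
So the action of $H$ on that row is restricted from an action of $G$. On $\bG_2(U,U)$, which involves only $C^+(U)$, this action is trivial.
Inverting the two equivalences, we obtain a $G$-map
\[ \be\lra\bG_2(U,U)\simeq\bG_2(W,W)\lra\bL \]
with trivial action on $\be$. In other words $G$ acts on $\bL$ as an object under $\be$. The diagram shows that, after restriction to
$H$, the map $\br\to\bL$ is an equivariant map of objects under $\be$.

Now let $j=\infty$. Then $\br\to\bL$ is an equivalence: on sources by lemma~\ref{lem-rays}(i), and on targets by
lemma~\ref{lem-shift}(i) with $S=\emptyset$. So the action of $G$ on $\bL$ under $\be$ is the required extension. \qed

\subsection{Bounded cardinality}
Let $\wp_a$ be the functor on arrows of spaces which keeps the target and kills the homotopy groups of the fibers in degrees $>a$.
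Let $\wp_a\square_M$ be the square obtained by applying it to the bottom row of $\square_M$.

\begin{thm}\label{thm-trunc} Suppose that $\partial_1M\to M$ is $(c-1)$-connected, where $c\ge3$. Let $0\le j<\infty$ and
$a=(j+1)(c-2)$. Then the action map from $B\homeo(W;\partial W)$ to $B\haut(\wp_a\square_M\,;\textup{top row})$ factors up to homotopy through
\[ B\haut_{N\finplus}(\config(W;j+1);\config(U;j+1)). \]
\end{thm}

\proof In the previous proof keep $j$ finite. By lemma~\ref{lem-rays}(i) and (G2), the map $\br\to\bL$ is $(a+1)$-connected on sources, and it is
still an equivalence on targets. So $\wp_a\br\to\wp_a\bL$ is an $H$-equivariant equivalence under $\be$, and $G$ acts on
$\wp_a\bL$ under $\be$. \qed

\begin{rem}\label{rem-index} The variants \cite[Thms.~4.3.1 and~5.4.1]{Weiss} are stated for $j\ge1$ with the same $a$, but with
cardinality bound $j$ in place of $j+1$. This appears to be an indexing slip, since it takes $j+1$ particles to probe the complement of
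$j$ particles. For $j=1$ and $M=D^c$ the printed statement fails. The space $\haut_{N\fin}(\config(\mathbb R^c;1))$ is contractible,
whereas a reflection acts nontrivially on $\pi_{c-1}S^{c-1}$, and this group survives because $c-1\le2(c-2)$.
We make no claim about the printed bound for $j\ge2$.
\end{rem}

\appendix
\section{Proof of lemma~\ref{lem-local}}
Let $F_V\subset F_W$ be the two spaces of morphisms with target $T$. We run motions backwards, so that an element of $F_W$ has a path
$(\delta_t)_{t\in[0,a]}$ with $\delta_0\subset T\cup\partial W\subset V$. Let $\mathcal I$ be the contractible group of isotopies
$(\psi_t)_{t\ge0}$ of $W$ which fix $\partial W$ pointwise and have $\psi_0=\id$. It acts on $F_W$ by $(\psi\delta)_t=\psi_t\delta_t$. The open subset
\[ O=\{(\psi,\delta)\mid\psi\delta\in F_V\}\subset\mathcal I\times F_W \]
is homeomorphic to $\mathcal I\times F_V$ by $(\psi,\delta)\mapsto(\psi,\psi\delta)$. It suffices therefore to show that the projection
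$O\to F_W$ is a weak equivalence. Being the projection from an open subset of a product, it is a Serre microfibration.
A Serre microfibration with weakly contractible fibers is a Serre fibration \cite[Lemma~2.2]{WeissHHA}, hence a weak equivalence.

So fix $\delta$, and let $O_b$ be the space of isotopies as above, defined on $[0,b]$, such that $\psi_t\delta_t\subset V$ for all $t\le b$.
The fiber over $\delta$ is homotopy equivalent to $O_a$, and $O_0$ is a point. We can divide $(0,a]$ into finitely many
intervals $(b,b']$ on each of which no particles separate or leave $\partial W$. Assuming that $O_b$ is weakly contractible, we
show that every map $S^n\to O_{b'}$, $n\ge-1$, extends to $D^{n+1}$.

By assumption we have a family of homeomorphisms satisfying the condition, parametrized by $S^n\times[0,b']\cup D^{n+1}\times[0,b]$.
Extend it over $D^{n+1}\times[0,b']$ using a retraction. By compactness the condition holds up to some time $d$ with $b<d<b'$.
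On $[d,b']$ the sets $\delta_t\cap W^\circ$ form an isotopy of a finite set, so they are $\phi_t(\delta_d\cap W^\circ)$ for an
ambient isotopy $\phi$ fixing $\partial W$. For $t\in[d,b']$ the condition now says that $\psi_t\phi_t$ belongs to the space of
homeomorphisms taking $\delta_d$ into $V$, and this space does not depend on $t$. Redefine $\psi_t\phi_t$ on $D^{n+1}\times[d,b']$
using a retraction to $S^n\times[d,b']\cup D^{n+1}\times\{d\}$. This gives the extension. \qed

\end{document}
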